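\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\overline{D}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dHell}{d_{\mathrm{Hell}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Well-Posedness for Bayesian Geometric Inverse Problems in Subsurface Flow}
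\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the posterior depends on the data when a layered, faulted or channelized permeability is inferred from head measurements with Gaussian noise. Iglesias, Lin and Stuart proved local Lipschitz dependence for log-normal and uniform priors, and H\"older dependence for exponential priors. We determine the exact worst-case Hellinger and total variation distances between two posteriors, over all priors and forward maps with given average evidence. For every prior, the Hellinger Lipschitz constant on data of norm less than $r$ is at most $r/\sqrt8+O(1)$, and the slope is optimal. Earlier general estimates involve inverse powers of the evidence, which for this problem grow at least like $e^{cr^2}$. We then ask whether the growth in $r$ can be removed. For piecewise constant permeabilities with log-normal or exponential priors, the constant grows linearly exactly when the cone of attainable data is not convex; with positive recharge, this happens for every sufficiently dense network of wells. For log-normal fields the cone is convex and the growth is sublinear, but four wells suffice to force growth at a power rate along a sequence of radii. In both cases the posterior is not even uniformly continuous in the data.
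\end{abstract}

\section{Introduction}

The Bayesian solution of an inverse problem is a probability measure, the posterior, and the problem is called well-posed if this measure varies continuously with the data. In subsurface flow the unknown permeability jumps across interfaces whose positions are themselves uncertain, and its values range over many orders of magnitude. Priors which describe such media make the predicted data unbounded, and may leave them without a finite mean. It is therefore important to know which features of the prior affect the stability of the posterior, and how large the stability constant is. We answer these questions for the geometric models of Iglesias, Lin and Stuart \cite{ILS}.

\subsection{Literature Review: Well-Posedness of the Posterior}

The theory in \cite{Stuart,DS} derives local Lipschitz continuity of the posterior, in the Hellinger metric, from square integrability under the prior of a Lipschitz constant for the log-likelihood. It is extended to priors with heavier tails in \cite{HN,Sullivan}. In \cite[Theorems 3.5 and 3.7]{ILS} this approach gives local Lipschitz continuity for geometric models with log-normal or uniform permeabilities. For exponential priors that paper obtains H\"older continuity, with any exponent below $1$ in total variation and below $1/2$ in the Hellinger metric.

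Several later results need no moments of the forward map. Latz \cite{Latz} proves continuity of the posterior for Gaussian noise and any prior. Dolera and Mainini \cite[Theorem 2.1]{DM} transfer a modulus of continuity from the likelihood to the posterior in total variation. Applied to a Gaussian likelihood, their theorem already gives the exponent $1$ in that metric, and a similar argument works in the Hellinger metric. Analytic dependence of posterior expectations on the data is used in \cite{HSZ}. Thus the qualitative Lipschitz property is within reach of known methods, and the substantial question is the size of the constant. The constant in \cite{DM}, like those in the general perturbation theory of Sprungk \cite{Sprungk} and of Cvetkovi\'c and Lie \cite{CL}, contains an inverse power of the evidence $Z$.

\subsection{Literature Review: Gaussian Mixtures}

The evidence is, up to a constant factor, the density of a Gaussian mixture, and the Hessian of its logarithm is determined by the posterior covariance of the predicted data. That this covariance is bounded by $2\log(1/Z)$ is known from empirical Bayes theory; see Jiang and Zhang \cite{JZ} and Saha and Guntuboyina \cite{SG}. We use their inequality below. Brigati and Pedrotti \cite{BP} construct measures on the line for which the Hessian is unbounded. For compactly supported measures and small noise, Mooney, Wang, Xin and Yu \cite{MWXY} obtain improved bounds for convex supports, and give a non-convex example in which the Hessian is much larger at points with several nearest points in the support. The same mechanism is behind Theorem \ref{t:growth} below. Gao and Jiao \cite{GJ} prove regularity bounds which hold with high probability for data drawn from the model. We are concerned, as is \cite{ILS}, with bounds valid for all data.

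\subsection{Contribution of This Work}

Let $\Lip(r)$ be the best Lipschitz constant of the data-to-posterior map, in the Hellinger metric, on the ball of radius $r$. There are three main results.

(i) For an arbitrary prior and measurable forward map, we find the largest possible distance between two posteriors in terms of the distance between the data and their average evidence (Theorem \ref{t:modulus}). We also prove
\[
\Lip(r)\le \frac{r+\sqrt{2\log(1/Z(0))}}{\sqrt8},
\]
where the slope $1/\sqrt8$ cannot be lowered even for one fixed prior on the permeability (Theorem \ref{t:lip} and Proposition \ref{p:sharp}).

(ii) With Gaussian noise there is no H\"older regime on the whole data space either: the posterior is globally Lipschitz or it is not uniformly continuous (Theorem \ref{t:dich}). For other additive noise we characterize the densities that give a prescribed H\"older exponent for all priors (Theorem \ref{t:noise}).

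(iii) The strongest form of well-posedness one could hope for is global Lipschitz continuity. Among the priors of \cite{ILS} it holds for the uniform one, and we disprove it for each of the others, under conditions on the recharge, the wells and, for fields, the covariance. For piecewise constant permeabilities $\Lip(r)$ is of exact order $r$ (Theorem \ref{t:const}). For piecewise continuous ones it is $o(r)$, but it is not $O(r^\beta)$ for small $\beta>0$ (Theorem \ref{t:field}). So exponential and log-normal priors behave alike, whereas constants and fields do not.

Section \ref{s:forward} describes the forward model and its range. Section \ref{s:bayes} contains the results (i) and (ii), and Section \ref{s:large} contains (iii). The proofs concerning the forward model, and a Laplace-type lemma, are in the Appendix. The letters $c$ and $C$ denote positive constants whose values may vary.

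\section{Forward Model}\label{s:forward}

We recall the model of \cite{ILS}, list the properties of the geometry that we need, and describe the set of attainable data.

\subsection{Darcy Flow Model}

Let $D=(0,1)^2$ and $V=H^1_0(D)$, with $\|p\|_V=\|\nabla p\|_{L^2}$. Given $f\in V^*$ and $\kappa\in L^\infty(D)$ with essential infimum $\kappa_{\min}>0$, the head $p\in V$ is the weak solution of
\begin{equation}\label{e:darcy}
-\nabla\cdot(\kappa\nabla p)=f\ \text{ in } D,\qquad p=0\ \text{ on }\partial D .
\end{equation}
If $p'$ corresponds to $\kappa'$, the usual energy estimates (see the Appendix of \cite{ILS}) read
\begin{equation}\label{e:energy}
\|p\|_V\le \|f\|_{V^*}/\kappa_{\min},\qquad
\|p'-p\|_V\le \|(\kappa'-\kappa)\nabla p\|_{L^2}/\kappa'_{\min}.
\end{equation}
Hence the heads converge in $V$ whenever the permeabilities converge almost everywhere and stay between two positive constants.

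\subsection{Permeability Model}

The permeability is $\kappa=\sum_{i=1}^n\kappa_i\chi_{D_i}$, where $n\ge2$ and the sets $D_i=D_i(u_g)$ depend on a parameter $u_g$ in a compact subset $U_g$ of a Euclidean space. In the \emph{piecewise constant} case $u_\kappa=(\kappa_i)$ lies in $U_\kappa=(0,\infty)^n$. In the \emph{piecewise continuous} case $u_\kappa=(\log\kappa_i)$ lies in $U_\kappa=C(\bD;\bbR^n)$. The unknown is $u=(u_g,u_\kappa)\in U=U_g\times U_\kappa$. We assume the following of the geometry throughout.

\begin{hypothesis}\label{h:geo}
\begin{enumerate}
\item[(a)] The sets $D_i(u_g)\subset D$ are open, disjoint, and cover $D$ up to a null set. If $u_g^k\to u_g$, every compact subset of $D_i(u_g)$ lies in $D_i(u_g^k)$ for large $k$.
\item[(b)] Infinitely many of the sets $D_1(u_g)$ are distinct modulo null sets.
\item[(c)] There are a disc $B(x^*,\rho_*)\subset D$ and $\Lambda\ge1$ such that, for each $u_g$, some $\Lambda$-Lipschitz vector field on $\bbR^2$ vanishes outside $D$, has first component $1$ on this disc, and has a flow which preserves every $D_i(u_g)$.
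\end{enumerate}
\end{hypothesis}

This covers the two test models of \cite{ILS}. Write $x=(x^1,x^2)$.

\begin{itemize}
\item \textbf{Layer Model with Fault.} The interfaces are the graphs of $n-1$ ordered affine functions from $[0,1]$ to $[0,1]$, all displaced vertically by a common slip on $\{x^1<1/2\}$. We omit the fault line from the $D_i$.
\item \textbf{Channelized Model.} Here $D_1$ lies between the graph of $d_1\sin(d_2x^1)+\tan(d_3)x^1+d_4$ and its vertical translate by $d_5>0$, and $D_2$ is the exterior. The parameters range over a box, with $|d_3|<\pi/2$, which allows the channel to move within $D$.
\end{itemize}

Parts (a) and (b) are immediate. For (c), take $x^*=(3/4,1/2)$ and the field $\zeta\cdot(1,\theta)$, where $\zeta$ is a fixed smooth cutoff, equal to $1$ near $x^*$ and supported in $(5/8,7/8)\times(0,1)$. For the channel, $\theta$ is the slope of the sinusoid. For the layers, $\theta$ equals the slope on each interface, is affine in $x^2$ between consecutive interfaces, and is constant beyond the outer ones. The gap $g(x^1)$ between consecutive interfaces is affine and nonnegative on $(1/2,1)$, so $|g'|\le8g$ on $[5/8,7/8]$. In such a gap $\nabla\theta=(g'/g)(-\theta,1)$, which is bounded however thin the layer is. In both models the field is tangent to the interfaces, and (c) follows.

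\subsection{Observation Model}

Given $l_1,\dots,l_J\in V^*$, put $L=(l_1,\dots,l_J)$ and $\cG(u)=L(p)$. The data are
\[
y=\cG(u)+\eta\in\bbR^J .
\]
By (\ref{e:energy}) and Hypothesis \ref{h:geo}(a), $\cG$ is continuous. Let $T_s:U\to U$ divide every $\kappa_i$ by $s>0$ and leave the geometry unchanged. Then
\begin{equation}\label{e:scale}
\cG(T_su)=s\,\cG(u),
\end{equation}
so the closure $K$ of $\cG(U)$ is a cone. We determine whether it is convex for positive recharge and for the well functionals used in the experiments of \cite{ILS}. The next hypothesis is in force only where stated.

\begin{hypothesis}\label{h:wells}
The recharge is a function satisfying $0<f_-\le f\le f_+<\infty$. For some $\sigma>0$ and wells $x_1,\dots,x_J\in D$,
\[
l_j(p)=\int_Dw_jp\,dx,\qquad w_j(x)=\frac1{2\pi\sigma^2}\exp\Bigl(-\frac{|x-x_j|^2}{2\sigma^2}\Bigr).
\]
\end{hypothesis}

We call the wells \emph{$h$-dense} if each point of $D$ is within distance $h$ of one of them.

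\begin{theorem}\label{t:cone}
Assume Hypothesis \ref{h:wells}.
\begin{enumerate}
\item[(i)] In the piecewise constant case there is $h_0>0$, depending only on $f$, $\sigma$ and the geometric model, such that $K$ is not convex for any $h_0$-dense set of wells.
\item[(ii)] In the piecewise continuous case $K$ is the closed convex cone generated by the vectors $w(x)=(w_1(x),\dots,w_J(x))$, $x\in D$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

\section{Bayesian Inverse Problems}\label{s:bayes}

After listing the priors of \cite{ILS}, we express the distance between posteriors through a single convex function, and then prove the well-posedness theorems.

\subsection{Prior Modeling}\label{ss:prior}

Under the prior $\mu_0$ the variables $u_g,\kappa_1,\dots,\kappa_n$ are independent, and the law of $u_g$ has support $U_g$. In the piecewise constant case the $\kappa_i$ are
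\begin{itemize}
\item \emph{uniform} on compact subintervals of $(0,\infty)$; or
\item \emph{log-normal}, with positive variances; or
\item \emph{exponential}, with rates $\lambda_i$.
\end{itemize}
In the piecewise continuous case each $\kappa_i$ is a \emph{log-normal field}. By this we mean that $\log\kappa_i$ is Gaussian in $C(\bD)$, with a Cameron--Martin space which is dense in $C(\bD)$ and contains the constants. Mat\'ern covariances, including the exponential covariance, have this property. We call all these priors, other than the uniform one, \emph{unbounded}. An unbounded prior charges every nonempty open subset of $U$.

\subsection{Likelihood and Posterior Distribution}

In the rest of this section, unless the Darcy model is mentioned, $(U,\mu_0)$ is any probability space and $\cG:U\to\bbR^J$ is any measurable map. The noise $\eta\sim N(0,\Gamma)$ is independent of $u$, with $\Gamma$ positive definite. We multiply $y$ and $\cG$ by $\Gamma^{-1/2}$ and so take $\Gamma=I$. Thus $|\cdot|$ stands for the norm $|\Gamma^{-1/2}\cdot|$ of the original variables; the convexity of $K$ is unaffected.

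The posterior and the evidence are
\[
\frac{d\mu^y}{d\mu_0}=\frac{1}{Z(y)}e^{-\frac12|y-\cG|^2},\qquad
Z(y)=\int_Ue^{-\frac12|y-\cG|^2}d\mu_0\in(0,1].
\]
We write $\bbE^y$ for expectation under $\mu^y$, and set
\[
R(y)=\sqrt{2\log\frac1{Z(y)}},\qquad
\Psi(y)=\log\int_Ue^{\la y,\cG\ra-\frac12|\cG|^2}d\mu_0=\frac{|y|^2-R(y)^2}{2}.
\]
The posteriors form an exponential family whose log-partition function $\Psi$ is finite on $\bbR^J$. Hence $\Psi$ is smooth and convex, and $m(y)=\nabla\Psi(y)$ and $\Sigma(y)=\nabla^2\Psi(y)$ are the mean and covariance of $\cG$ under $\mu^y$. No prior moments are needed for this.

The affinity of two probability measures is $\cA=\int\sqrt{d\mu\,d\mu'}$. With the normalizations of \cite{ILS}, $\dHell^2=1-\cA$ and $\dTV=\frac12\int|d\mu-d\mu'|$. We use the standard inequalities
\begin{equation}\label{e:metrics}
\dHell^2\le\dTV\le\sqrt{1-\cA^2}\le\sqrt2\,\dHell .
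\end{equation}
For $0<r\le\infty$ define
\[
\Lip(r)=\sup\Bigl\{\frac{\dHell(\mu^y,\mu^{y'})}{|y-y'|}:\ y\ne y',\ |y|<r,\ |y'|<r\Bigr\}.
\]

In the next lemma $\|\cdot\|$ is the operator norm. The inequality in (i) is the one from \cite{JZ,SG}, and (\ref{e:lipsigma}) is the usual relation between the Hellinger metric and Fisher information.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] We have $\tr\Sigma(y)+|y-m(y)|^2\le R(y)^2$, and $R$ is $1$-Lipschitz.
\item[(ii)] For all $y,h\in\bbR^J$,
\begin{equation}\label{e:twosided}
1-\bigl(1+\la h,\Sigma(y)h\ra\bigr)^{-1/2}\le\dHell(\mu^{y-h},\mu^{y+h})^2\le\frac{|h|^2}{2}\max_{|t|\le1}\|\Sigma(y+th)\| .
\end{equation}
Consequently
\begin{equation}\label{e:lipsigma}
8\Lip(r)^2=\sup_{|y|<r}\|\Sigma(y)\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Relative entropy is nonnegative, so
\begin{equation}\label{e:entropy}
0\le\bbE^y\log\frac{d\mu^y}{d\mu_0}=\frac{R(y)^2-\bbE^y|y-\cG|^2}{2}
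=\bbE^y\la y,\cG\ra-\frac12\bbE^y|\cG|^2-\Psi(y).
\end{equation}
This gives the inequality in (i). Since $\nabla(R^2)=2(y-m)$, the gradient of $\sqrt{R^2+\ve}$ has norm at most $1$ for every $\ve>0$, and so $R$ is $1$-Lipschitz.

For (ii), the affinity of $\mu^{y-h}$ and $\mu^{y+h}$ is $e^{-\Delta/2}$, where $\Delta=\Psi(y+h)+\Psi(y-h)-2\Psi(y)$. Taylor's formula gives $\Delta\le|h|^2\max_{|t|\le1}\|\Sigma(y+th)\|$, and hence the upper bound. If $X,X'$ are independent copies of $\cG$ under $\mu^y$, then
\[
e^\Delta=\bbE\, e^{\la h,X-X'\ra}=\bbE\cosh\la h,X-X'\ra\ge1+\la h,\Sigma(y)h\ra ,
\]
which is the lower bound. The upper bound gives one inequality in (\ref{e:lipsigma}), and the lower bound, with $h\to0$ along a leading eigenvector of $\Sigma(y)$, gives the other.
\end{proof}

\subsection{Well-Posedness}

We begin with the exact modulus of continuity. It does not depend on the number of observations.

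\begin{theorem}[{\bf Optimal Modulus}]\label{t:modulus}
Let $|y-y'|=2\delta>0$ and $\bar Z=\frac12(Z(y)+Z(y'))$. The equation
\begin{equation}\label{e:a}
e^{-(a^2+\delta^2)/2}\cosh(a\delta)=\bar Z
\end{equation}
has a largest solution $a\ge0$, and
\begin{equation}\label{e:modulus}
\dHell(\mu^y,\mu^{y'})^2\le1-\sech(a\delta),\qquad
\dTV(\mu^y,\mu^{y'})\le\tanh(a\delta).
\end{equation}
Both bounds are attained for every $\delta$ and every possible value of $\bar Z$. Equality holds when $\cG$ takes each of the values $\frac12(y+y')\pm a\frac{y'-y}{|y'-y|}$ with prior probability $\frac12$.
\end{theorem}

\begin{proof}
Translate $\cG$ and the data so that $y=-\delta v$ and $y'=\delta v$ with $|v|=1$, and put $X=|\la v,\cG\ra|$. The likelihoods $F=e^{-|y-\cG|^2/2}$ and $F'=e^{-|y'-\cG|^2/2}$ satisfy
\[
\bar F:=\frac{F+F'}2=e^{-(|\cG|^2+\delta^2)/2}\cosh(\delta X),\qquad
\sqrt{FF'}=\bar F\sech(\delta X).
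\]
Let $Q$ be the probability measure $\bar Z^{-1}\bar F\mu_0$, and let $g(t)=e^{(t^2+\delta^2)/2}\sech(\delta t)$ for $t\ge0$. From $\sqrt{Z(y)Z(y')}\le\bar Z$ and $\bar Fg(X)\le1$ we obtain
\begin{equation}\label{e:Q}
\cA\ge\bbE^Q\sech(\delta X),\qquad \bbE^Qg(X)\le1/\bar Z,
\end{equation}
where $\cA$ is the affinity of $\mu^y$ and $\mu^{y'}$.

For $t>0$ the derivative $g'(t)=g(t)(t-\delta\tanh\delta t)$ has the sign of
\[
k(t)=\frac{t}{\delta\tanh\delta t}-1,
\]
and $k$ increases strictly to infinity. So there is $t_*\ge0$ such that $g$ decreases on $[0,t_*]$ and increases strictly to infinity on $[t_*,\infty)$. By (\ref{e:Q}), $g(t_*)\le1/\bar Z$. Hence exactly one $a\ge t_*$ satisfies $g(a)=1/\bar Z$, and it is the largest solution of (\ref{e:a}).

Define $H$ on $(0,\sech\delta t_*]$ by $H(\sech\delta t)=g(t)$ for $t\ge t_*$. Differentiation gives
\[
H'(\sech\delta t)=-e^{(t^2+\delta^2)/2}k(t),\qquad t>t_* .
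\]
The right-hand side is negative and decreasing in $t$, and $\sech\delta t$ is decreasing in $t$. Therefore $H$ is strictly decreasing and convex. Let $\tilde X=\max(X,t_*)$, so that $g(\tilde X)\le g(X)$. Jensen's inequality and (\ref{e:Q}) give
\[
H\bigl(\bbE^Q\sech(\delta\tilde X)\bigr)\le\bbE^Qg(\tilde X)\le g(a)=H(\sech\delta a).
\]
It follows that $\cA\ge\bbE^Q\sech(\delta\tilde X)\ge\sech(a\delta)$. This is the Hellinger bound, and the total variation bound follows from (\ref{e:metrics}).

If $\cG=\pm av$ with equal probabilities, then $Z(y)$ and $Z(y')$ both equal the left-hand side of (\ref{e:a}). The two posteriors give these points the weights $e^{\mp a\delta}/(2\cosh a\delta)$ and $e^{\pm a\delta}/(2\cosh a\delta)$, so both inequalities in (\ref{e:modulus}) are equalities.
\end{proof}

Since $\cosh t\le e^t$, we have $a\le\delta+\sqrt{2\log(1/\bar Z)}$. Thus for nearby data the worst-case sensitivity is of order $\sqrt{\log(1/Z)}$. On a ball this takes the following form, which contains and strengthens \cite[Theorems 3.5 and 3.7]{ILS}.

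\begin{theorem}[{\bf Arbitrary Prior}]\label{t:lip}
For every prior, every measurable $\cG$, and all $y,y'$ of norm less than $r$,
\[
\dHell(\mu^y,\mu^{y'})\le\frac{r+R(0)}{\sqrt8}\,|y-y'|,\qquad
\dTV(\mu^y,\mu^{y'})\le\frac{r+R(0)}{2}\,|y-y'| .
\]
For the Darcy model with exponential priors, $R(0)\le\sqrt3\,(c_0\lambda)^{1/3}$, where $\lambda=\sum_i\lambda_i$ and $c_0=\|L\|\,\|f\|_{V^*}$.
\end{theorem}

\begin{remark}
Under Hypothesis \ref{h:wells} the heads are nonnegative, so $K$ lies in a half-space and $\inf_{|y|<r}Z(y)\le e^{-r^2/2}$. A constant proportional to an inverse power of the evidence therefore grows at least like $e^{cr^2}$ for this problem.
\end{remark}

\begin{proof}
Lemma \ref{l:basic}(i) gives $\|\Sigma(y)\|\le R(y)^2\le(|y|+R(0))^2$. Now use (\ref{e:lipsigma}) and (\ref{e:metrics}). For exponential priors the event $\min_i\kappa_i>\ve$ has probability $e^{-\lambda\ve}$, and on it $|\cG|\le c_0/\ve$ by (\ref{e:energy}). Hence $R(0)^2\le c_0^2\ve^{-2}+2\lambda\ve$, and the infimum over $\ve>0$ is $3(c_0\lambda)^{2/3}$.
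\end{proof}

Neither theorem can be improved by restricting attention to the Darcy model.

\begin{proposition}\label{p:sharp}
In the Darcy model, suppose that $\cG$ is not identically zero. For every $\delta$ and every possible $\bar Z$, some prior on $U$ and some data give equality in (\ref{e:modulus}). Moreover there is a prior on $U$ with $\limsup_{r\to\infty}\Lip(r)/r=1/\sqrt8$.
\end{proposition}

\begin{proof}
By (\ref{e:scale}) there is a unit vector $v$ such that $\cG$ takes every value $tv$, $t>0$. For the first claim give the values $t=t_0\pm a$, with $t_0>a$, equal probabilities and use the data $(t_0\pm\delta)v$.

For the second, give $t_k=k!$ probability $2^{-k}$, $k\ge1$. Let $P_k(s)$ be the posterior probability of $\{t\le t_k\}$ at the data $sv$, and put $r_k=1+\frac12(t_k+t_{k+1})$. Then $P_k(0)\to1$, while comparison with the atom $t_{k+1}$ gives $P_k(r_k)\le2^{k+1}e^{-(t_{k+1}-t_k)}\to0$. For large $k$ there is thus $s\in(0,r_k)$ with $P_k(s)=\frac12$. At that point the posterior variance of $t$ is at least $\frac14(t_{k+1}-t_k)^2=(1-o(1))r_k^2$. The claim follows from (\ref{e:lipsigma}) and Theorem \ref{t:lip}.
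\end{proof}

On the whole data space there are only two possibilities.

\begin{theorem}[{\bf Global Dichotomy}]\label{t:dich}
Either $\Lip(\infty)<\infty$, or there are data $y_k,y_k'$ such that
\begin{equation}\label{e:bad}
|y_k-y_k'|\to0,\qquad \dHell(\mu^{y_k},\mu^{y_k'})\to1,\qquad \dTV(\mu^{y_k},\mu^{y_k'})\to1 .
\end{equation}
In particular a posterior which is uniformly continuous in the data is globally Lipschitz.
\end{theorem}

\begin{proof}
If $\Lip(\infty)=\infty$, then (\ref{e:lipsigma}) provides $z_k$ with $\|\Sigma(z_k)\|\to\infty$. Let $h_k$ be a leading eigenvector of $\Sigma(z_k)$ of length $\|\Sigma(z_k)\|^{-1/4}$. By (\ref{e:twosided}) and (\ref{e:metrics}), the data $z_k\pm h_k$ satisfy (\ref{e:bad}).
\end{proof}

\subsection{Other Noise Distributions}

A loss in the H\"older exponent can occur, but it is caused by the noise. In this subsection only, $\eta$ has a bounded, continuous, positive density $\rho$, and $d\mu^y/d\mu_0=\rho(y-\cG)/Z(y)$. Sufficiency in total variation below is a case of \cite[Theorem 2.1]{DM}.

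\begin{theorem}\label{t:noise}
Let $\iota\in(0,1]$. The posterior is locally $\iota$-H\"older in total variation for every $(U,\mu_0,\cG)$ if and only if $\rho$ is globally $\iota$-H\"older. The same holds in the Hellinger metric with $\sqrt\rho$ in place of $\rho$.
\end{theorem}

\begin{proof}
Take $q=1$ for total variation and $q=2$ for the Hellinger metric. Put $\varrho=\rho^{1/q}$ and $F_y=\varrho(y-\cG)\in L^q(\mu_0)$. The distance between $\mu^y$ and $\mu^{y'}$ is a fixed multiple of
\[
\Bigl\|\frac{F_y}{\|F_y\|_q}-\frac{F_{y'}}{\|F_{y'}\|_q}\Bigr\|_q\le\frac{2\|F_y-F_{y'}\|_q}{Z(y)^{1/q}} .
\]
As $Z$ is continuous and positive, the condition is sufficient.

Suppose that $\varrho$ is not globally $\iota$-H\"older. Choose $z_k$ and $h_k\ne0$ with $|\varrho(z_k+h_k)-\varrho(z_k)|\ge4^k|h_k|^\iota$. Then $h_k\to0$, because $\varrho$ is bounded. Let $U$ be the disjoint union of $\bbR^J$ and $\{1,2,\dots\}$. On the first part let $\mu_0=\frac12N(0,I)$ and let $\cG$ be the identity; on the second let $\mu_0(\{k\})=2^{-k-1}$ and $\cG(k)=-z_k$.

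Assume that the posterior is $\iota$-H\"older near $0$ in the given metric, and hence in total variation. The function $y\mapsto Z(y)\mu^y(\bbR^J)$ is half the convolution of $\rho$ with a Gaussian, so it is smooth and positive. Therefore $Z$ is $\iota$-H\"older near $0$. Keeping only the atom $k$ in the $L^q$ norm gives, for large $k$,
\[
2^{-(k+1)/q}\Bigl|\frac{\varrho(z_k+h_k)}{Z(h_k)^{1/q}}-\frac{\varrho(z_k)}{Z(0)^{1/q}}\Bigr|\le C|h_k|^\iota .
\]
Hence $|\varrho(z_k+h_k)-\varrho(z_k)|\le C2^k|h_k|^\iota$, a contradiction.
\end{proof}

\section{Growth of the Lipschitz Constant}\label{s:large}

The priors in Proposition \ref{p:sharp} were built to be extremal. We now return to Gaussian noise and to the Darcy model with the priors of subsection \ref{ss:prior}, and ask how $\Lip(r)$ behaves for them.

\subsection{Scaling and the Cone of Attainable Data}

Rescaling the permeability changes an unbounded prior only mildly. For log-normal constants or fields, $T_s$ is a translation by $\log s$ times a fixed Cameron--Martin vector. By the Cameron--Martin formula \cite{Bogachev}, translation by a vector of Cameron--Martin norm $t$ has a density whose $L^4$ norm is $e^{3t^2/2}$. H\"older's inequality therefore gives
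\begin{equation}\label{e:CM}
\int_UF\circ T_s\,d\mu_0\le e^{C\log^2s}\Bigl(\int_UF^{4/3}d\mu_0\Bigr)^{3/4},\qquad F\ge0,\ s>0 .
\end{equation}
Taking $F=\chi_{T_sE}$ for a measurable set $E$, we find
\begin{equation}\label{e:mass}
\mu_0(T_sE)\ge c\,e^{-C\log^2s}\mu_0(E)^{4/3}.
\end{equation}
For exponential priors a change of variables gives $\mu_0(T_sE)\ge s^{-n}\mu_0(E)$ when $s\ge1$, so (\ref{e:mass}) holds for them too in that range.

Let $\Pi(z)$ be the set of points of $K$ nearest to $z$, and let $\pi_s^z$ be the law of $\cG/s$ under $\mu^{sz}$.

\begin{lemma}\label{l:laplace}
Let the prior be unbounded and let $z\in\bbR^J$.
\begin{enumerate}
\item[(i)] If $s_k\to\infty$ and $z_k\to z$, then a subsequence of $\pi_{s_k}^{z_k}$ converges, weakly and with its first and second moments, to a probability measure on $\Pi(z)$.
\item[(ii)] As $s\to\infty$, $s^{-2}\Psi(sz)\to\phi(z):=\sup_{\xi\in K}\bigl(\la z,\xi\ra-\frac12|\xi|^2\bigr)$.
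\item[(iii)] For any $\xi,\xi'\in\Pi(z)$ there are $z_s\to z$ such that the mean of $\pi_s^{z_s}$ tends to $\frac12(\xi+\xi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

Define
\[
\Theta=\sup_{|z|\le1}\diam\Pi(z).
\]
A nonempty closed subset of $\bbR^J$ is convex if and only if each point has a unique nearest point in it (the Bunt--Motzkin theorem \cite[Section 1.2]{Schneider}). Hence $\Theta=0$ exactly when $K$ is convex. Since $K$ is a cone, every $\xi\in\Pi(z)$ satisfies $\la z-\xi,\xi\ra=0$, that is, $|\xi-z/2|=|z|/2$. Hence $\Theta\le1$.

\begin{theorem}\label{t:growth}
For every unbounded prior, and any $f,l_1,\dots,l_J\in V^*$,
\[
\frac{\Theta}{\sqrt{32J}}\le\liminf_{r\to\infty}\frac{\Lip(r)}{r}\le\limsup_{r\to\infty}\frac{\Lip(r)}r\le\frac{\Theta}{\sqrt{32}} .
\]
Thus $\Lip(r)=o(r)$ if $K$ is convex, and $\Lip(r)$ is of exact order $r$ otherwise. If $\Theta$ is attained at a point with exactly two nearest points, then $\Lip(r)/r\to\Theta/\sqrt{32}$.
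\end{theorem}

\begin{proof}
By (\ref{e:lipsigma}),
\[
8s^{-2}\Lip(s)^2=\sup_{|z|<1}\|\operatorname{Cov}\pi_s^z\| .
\]
A probability measure on a set of diameter at most $\Theta$ has variance at most $\Theta^2/4$ in each direction. The upper bound therefore follows from Lemma \ref{l:laplace}(i) and compactness of the closed unit ball.

For the lower bound fix $|z|<1$ and $\xi,\xi'\in\Pi(z)$, and take $z_s$ from Lemma \ref{l:laplace}(iii). Every limit point $\pi$ of $\pi_s^{z_s}$ has mean $\bar\xi=\frac12(\xi+\xi')$ and is carried by the sphere about $z$ through $\xi$ and $\xi'$. Hence
\[
\tr\operatorname{Cov}\pi=|z-\xi|^2-|z-\bar\xi|^2=\tfrac14|\xi-\xi'|^2 .
\]
So $\|\operatorname{Cov}\pi\|\ge|\xi-\xi'|^2/(4J)$. If $\Pi(z)=\{\xi,\xi'\}$, the covariance has rank at most one and the factor $J$ can be omitted. Finally $\Pi(tz)=t\,\Pi(z)$ for $t>0$, so nothing is lost by the restriction to $|z|<1$.
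\end{proof}

\subsection{Piecewise Constant Permeabilities}

\begin{theorem}[{\bf Piecewise Constant}]\label{t:const}
\begin{enumerate}
\item[(i)] For uniform priors, $\Lip(\infty)<\infty$.
\item[(ii)] Assume Hypothesis \ref{h:wells}, with $h_0$-dense wells. For log-normal and for exponential priors,
\[
0<\liminf_{r\to\infty}\frac{\Lip(r)}r\le\limsup_{r\to\infty}\frac{\Lip(r)}r\le\frac1{\sqrt{32}},
\]
and there are data satisfying (\ref{e:bad}).
\end{enumerate}
\end{theorem}

\begin{proof}
Under a uniform prior $\cG$ is bounded almost surely, by (\ref{e:energy}), so $\Sigma$ is bounded and (\ref{e:lipsigma}) gives (i). Part (ii) combines Theorems \ref{t:cone}(i), \ref{t:growth} and \ref{t:dich}.
\end{proof}

\subsection{Piecewise Continuous Permeabilities}

For fields the cone is convex, so the preceding source of instability is absent. There is a second one. To produce data in a direction close to $w(x^*)$ the head must concentrate at $x^*$, and the next lemma shows that this requires a rapidly varying $\kappa_i$, whatever the contrast between the facies. The prior penalizes such variation much more heavily than a rescaling of the permeability.

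\begin{lemma}\label{l:spread}
Assume Hypothesis \ref{h:wells}. Let $h\in(0,1]$ be such that $|\log\kappa_i(x)-\log\kappa_i(x')|\le1$ for all $i$ whenever $|x-x'|\le h$. Then
\[
\int_D|x-x^*|^2p\,dx\ge c\,h^2\int_Dp\,dx,
\]
where $c$ depends only on $f_+/f_-$ and the constants in Hypothesis \ref{h:geo}(c).
\end{lemma}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

\begin{theorem}[{\bf Piecewise Continuous}]\label{t:field}
Assume Hypothesis \ref{h:wells}, and let the $\kappa_i$ be log-normal fields. Then $\Lip(r)=o(r)$. Suppose further that the $\log\kappa_i$ are almost surely $\gamma$-H\"older, $0<\gamma\le1$, and that one well lies in the interior of the convex hull of the others. Then
\[
\limsup_{r\to\infty}\frac{\Lip(r)}{r^\beta}=\infty\qquad\text{for every }0<\beta<\frac{\gamma}{2+\gamma},
\]
and there are data satisfying (\ref{e:bad}).
\end{theorem}

\begin{remark}
Four wells can satisfy the condition, as does any rectangular grid of at least $3\times3$ wells. For the exponential covariance with constant mean, every $\gamma<1/2$, and hence every $\beta<1/5$, is allowed.
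\end{remark}

\begin{proof}
The first statement follows from Theorems \ref{t:cone}(ii) and \ref{t:growth}, and the last follows from the second by Theorem \ref{t:dich}. To prove the second we follow a level curve of $\Psi$.

\emph{Step 1: two observables.} Let $x_1$ be the interior well. Write $x_1=\sum_{j\ge2}\theta_jx_j$ with $\theta_j>0$ and $\sum_{j\ge2}\theta_j=1$. The function
\[
\psi(x)=w_1(x)\Bigl(\sum_{j\ge2}\theta_j\,e^{\la x_j-x_1,\,x-x^*\ra/\sigma^2}-1\Bigr)
\]
is a linear combination of $w_1,\dots,w_J$. The bracket is strongly convex on $\bD$, because the vectors $x_j-x_1$ span $\bbR^2$, and it vanishes with its gradient at $x^*$. Hence $\psi(x^*)=0$ and $\psi(x)\ge c|x-x^*|^2$ on $D$. There are fixed vectors $\mathbf a,\mathbf b$ such that
\[
A:=\int_D\psi p\,dx=\la\mathbf a,\cG\ra,\qquad B:=\int_Dw_1p\,dx=\la\mathbf b,\cG\ra .
\]
By the maximum principle $p\ge0$, so $A$ and $B$ are positive. Each $w_j$ lies between two positive constants on $D$, so $B$, $|\cG|$ and $\int_Dp\,dx$ are comparable. By Theorem \ref{t:cone}(ii), the point $\xi^*\in K$ corresponding to $w(x^*)$ satisfies $\la\mathbf a,\xi^*\ra=0<\la\mathbf b,\xi^*\ra$.

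Let $N$ be the largest of the $\gamma$-H\"older seminorms of the $\log\kappa_i$. Lemma \ref{l:spread} gives $A\ge c(1+N)^{-2/\gamma}B$. By Fernique's theorem for measurable seminorms \cite{Bogachev}, $\mu_0(N>t)\le Ce^{-ct^2}$. Thus
\begin{equation}\label{e:small}
\mu_0(A<\ve B)\le C\exp(-c\,\ve^{-\gamma}),\qquad\ve>0 .
\end{equation}

\emph{Step 2: consequences of scaling.} The set $\{|\cG|<1\}$ has positive prior measure. By (\ref{e:mass}) with $s=1/r$, the set $\{|\cG|<1/r\}$ has measure at least $e^{-C\log^2r}$ for $r\ge2$. Integrating over it alone, we get
\begin{equation}\label{e:psilow}
\Psi(y)\ge-C\log^2r,\qquad |y|\le r,\ r\ge2 .
\end{equation}
Next apply (\ref{e:CM}) with $s=2$ and $F=\exp\bigl(\frac34\la y,\cG\ra-\frac38|\cG|^2\bigr)$, and divide by $e^{\Psi(y)}$. This yields
\[
\bbE^y\exp\bigl(\tfrac12\la y,\cG\ra-|\cG|^2\bigr)\le C_1e^{-\Psi(y)/4},
\]
with $C_1$ independent of $y$. Fix $M\ge2$ with $C_1e^{-M/4}\le1$. From (\ref{e:entropy}) and Jensen's inequality,
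\begin{equation}\label{e:level}
2\le\bbE^y\la y,\cG\ra\le2\,\bbE^y|\cG|^2\le C\,\bbE^yB^2\qquad\text{whenever }\Psi(y)=M .
\end{equation}

\emph{Step 3: the level curve.} For $t>0$ the function $\tau\mapsto\Psi(\tau\mathbf b-t\mathbf a)$ has positive derivative, is negative at $0$, and tends to infinity. So there is a unique smooth function $\tau(t)>0$ such that
\[
\Psi(y_t)=M,\qquad y_t=\tau(t)\mathbf b-t\mathbf a .
\]
Differentiation gives $\tau'=\bbE^{y_t}A/\bbE^{y_t}B$, and therefore
\begin{equation}\label{e:ode}
-t^2\frac{d}{dt}\frac{\tau(t)}t=\frac{\bbE^{y_t}\la y_t,\cG\ra}{\bbE^{y_t}B}\le C\,\frac{\bbE^{y_t}B^2}{\bbE^{y_t}B}.
\end{equation}
For each $\ve>0$, testing with a small multiple of $\xi^*$ shows that $\phi(\ve\mathbf b-\mathbf a)>0$. By Lemma \ref{l:laplace}(ii), $\Psi(\ve t\mathbf b-t\mathbf a)\to\infty$. Hence $\tau(t)/t\to0$, and in particular $|y_t|=O(t)$.

The integrand $\exp(\tau B-tA-\frac12|\cG|^2)$ which defines $e^{\Psi(y_t)}$ is at most $1$ where $tA\ge\tau B$, and at most $e^{\tau^2|\mathbf b|^2/2}$ everywhere. So (\ref{e:small}) gives $e^M-1\le C\exp\bigl(C\tau^2-c(t/\tau)^\gamma\bigr)$, that is,
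\begin{equation}\label{e:taulow}
(t/\tau(t))^\gamma\le C\bigl(1+\tau(t)^2\bigr).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\Lip(r)=O(r^\beta)$, and choose $\beta'$ with $\beta<\beta'<\gamma/(2+\gamma)$. Let $t$ be large and $h=t^{-\beta}\mathbf b$. By (\ref{e:lipsigma}), $\|\Sigma\|\le Ct^{2\beta}$ on the segment joining $y_t\pm h$, so $\Psi(y_t+h)+\Psi(y_t-h)-2M\le C$. Together with (\ref{e:psilow}) this gives
\[
\log\bbE^{y_t}\exp(t^{-\beta}B)=\Psi(y_t+h)-M\le C\log^2t .
\]
On $\{B>t^{\beta'}\}$ we have $B^2\le Ct^{2\beta}\exp(-\frac12t^{\beta'-\beta})\exp(t^{-\beta}B)$. It follows that
\[
\bbE^{y_t}B^2\le t^{\beta'}\bbE^{y_t}B+o(1).
\]
By (\ref{e:level}) the left-hand side is bounded away from zero, so $\bbE^{y_t}B^2\le2t^{\beta'}\bbE^{y_t}B$ for large $t$. We insert this in (\ref{e:ode}) and integrate from $t$ to infinity, using $\tau(t)/t\to0$, to obtain $\tau(t)\le Ct^{\beta'}$. Then (\ref{e:taulow}) forces $\gamma(1-\beta')\le2\beta'$, contrary to the choice of $\beta'$.
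\end{proof}

\section{Conclusion}

With Gaussian noise the tails of the prior have no effect on the local H\"older exponent of the posterior, which is always $1$. The worst-case modulus of continuity is that of a two-point prior, and the Lipschitz constant grows at most linearly with the size of the data. For the geometric models of \cite{ILS}, linear growth is decided by the convexity of the cone of attainable data. Global Lipschitz continuity fails for each of the unbounded priors, under the stated conditions. By Lemma \ref{l:basic}(i), the data at which the posterior changes abruptly have small evidence, so the effect is most relevant when the model is misspecified.

Some quantitative points remain open. The density threshold $h_0$ comes from a compactness argument and is not explicit. The two constants in Theorem \ref{t:growth} differ by $\sqrt J$ outside the two-point case. For log-normal fields we have not identified the exact rate of growth, which we expect to depend on the covariance.

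\section{Appendix}

\begin{proof}[Proof of Theorem \ref{t:cone}]
(i) By Hypothesis \ref{h:geo}(b) we can choose $N>2^n$ geometries whose first facies $E_1,\dots,E_N$ are distinct modulo null sets. Let $p_\nu$ be the head for the permeability equal to $\frac12$ on $E_\nu$ and to $1$ elsewhere, and put
\[
P=\sum_{\nu=1}^N2^\nu p_\nu,\qquad g=\sum_{\nu=1}^N2^\nu(1+\chi_{E_\nu}).
\]
Then $-\Delta P=gf$, in the sense of distributions, on an open set $O\subset D$ of full measure. Each $E_\nu$ is a union of level sets of $g$. Since $N>2^n$, the function $g$ cannot agree almost everywhere with one taking at most $n$ values.

Suppose that (i) is false. Then for each $k$ there is a $1/k$-dense set of wells for which $K$ is convex. A convex cone is closed under sums, so it contains $L(P)$. Thus there is a piecewise constant permeability, with geometry $u_g^k$, values $\kappa_i^k$ and head $q_k\ge0$, such that
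\[
W_k(x):=\int_De^{-|x-x'|^2/2\sigma^2}(q_k-P)(x')\,dx'
\]
has modulus at most $1/k$ at each of these wells. The kernel is bounded below on $D\times D$, so the $q_k$ are bounded in $L^1$. The $W_k$ are therefore uniformly Lipschitz, and they tend to zero on $D$.

Pass to a subsequence along which $u_g^k\to u_g$ and $q_k\,dx$ converges weakly to a measure $q$ on $\bD$. The convolution of $q-P\,dx$ with a Gaussian is real analytic and vanishes on $D$, so it vanishes on $\bbR^2$. Taking Fourier transforms, $q=P\,dx$.

Let $\varphi\in C_c^\infty(D_i(u_g))$. For large $k$ its support lies in $D_i(u_g^k)$, so
\[
-\int_Dq_k\Delta\varphi\,dx=\frac1{\kappa_i^k}\int_Df\varphi\,dx .
\]
If $D_i(u_g)$ is nonempty, one nonzero $\varphi\ge0$ shows that $1/\kappa_i^k$ has a finite limit $b_i$. General $\varphi$ then give $-\Delta P=b_if$ in $D_i(u_g)$. As $f>0$, we get $g=b_i$ almost everywhere in $O\cap D_i(u_g)$. So $g$ takes at most $n$ values off a null set, a contradiction.

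(ii) Since $p\ge0$, every $L(p)=\int_Dwp\,dx$ lies in the stated cone. Conversely, let $z_1,\dots,z_N$ be distinct points of $D$ and let $t_\nu>0$. We show that $\sum_\nu t_\nu w(z_\nu)\in K$.

Let $B_\nu$ be discs of radius $\ve$ about the $z_\nu$, with disjoint closures contained in $D$. Let $q_\nu\in H_0^1(B_\nu)$ solve $-\Delta q_\nu=f$ in $B_\nu$, extend it by zero, and put $s_\nu=t_\nu/\int q_\nu\,dx$. Let $p^M$ be the head for the permeability equal to $1/s_\nu$ on $B_\nu$ and to $M\ge1$ on $D'=D\setminus\bigcup_\nu\overline{B_\nu}$. This permeability is an almost everywhere limit of continuous functions lying between two positive constants. Each of these is admissible, as we may take all the $\kappa_i$ equal to it. Hence $L(p^M)\in K$ by (\ref{e:energy}).

The $p^M$ are bounded in $V$, and $M\int_{D'}|\nabla p^M|^2dx\le\int_Dfp^Mdx\le C$. A weak limit point as $M\to\infty$ is thus constant on the connected set $D'$, and the constant is zero by the boundary condition. In $B_\nu$ it solves $-\Delta p=s_\nu f$. So it equals $\sum_\nu s_\nu q_\nu$, and $\sum_\nu s_\nu L(q_\nu)\in K$. Since $s_\nu q_\nu$ is nonnegative, has integral $t_\nu$ and is supported in $\overline{B_\nu}$, this vector tends to $\sum_\nu t_\nu w(z_\nu)$ as $\ve\to0$.
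\end{proof}

\begin{proof}[Proof of Lemma \ref{l:laplace}]
Let $\nu_s$ be the prior law of $\cG/s$. It is carried by $K$, and
\[
\pi_s^z(d\xi)=Z(sz)^{-1}e^{-s^2|z-\xi|^2/2}\nu_s(d\xi).
\]
If an open set $O$ meets $K$, then $E=\cG^{-1}(O)$ is open and nonempty, so (\ref{e:scale}) and (\ref{e:mass}) give $\nu_s(O)=\mu_0(T_sE)=e^{-o(s^2)}$.

Let $d$ be the distance from $z$ to $K$, and let $\ve>0$. Taking for $O$ a ball of radius $\ve$ about a point of $\Pi(z)$, we obtain
\begin{equation}\label{e:Zlow}
Z(s_kz_k)\ge e^{-s_k^2(d+3\ve)^2/2}
\end{equation}
for large $k$. The function $(1+t^2)e^{-s^2t^2/2}$ decreases in $t\ge0$ when $s^2\ge2$. Hence
\[
\int_{|\xi-z_k|\ge d+4\ve}(1+|\xi-z_k|^2)\,\pi_{s_k}^{z_k}(d\xi)\le\bigl(1+(d+4\ve)^2\bigr)e^{-s_k^2\ve^2/2}\to0 .
\]
So the measures are tight, their second moments are uniformly integrable, and every limit point is carried by $\{\xi\in K:|\xi-z|\le d\}=\Pi(z)$. This proves (i).

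Part (ii) follows from (\ref{e:Zlow}), the bound $Z(sz)\le e^{-s^2d^2/2}$ and the identity $\phi(z)=\frac12(|z|^2-d^2)$.

For (iii), the convex functions $\phi_s(\zeta)=s^{-2}\Psi(s\zeta)$ converge pointwise to $\phi$, and hence locally uniformly. The points $\xi$ and $\xi'$ attain the supremum defining $\phi(z)$, so their midpoint $\bar\xi$ is a subgradient of $\phi$ at $z$. Let $z_s$ minimize the strongly convex function
\[
\zeta\mapsto\phi_s(\zeta)-\la\bar\xi,\zeta\ra+\tfrac12|\zeta-z|^2 .
\]
The limit of these functions exceeds its value at $z$ by at least $\frac12|\zeta-z|^2$. By convexity and locally uniform convergence, $z_s\to z$. The mean of $\pi_s^{z_s}$ is $\nabla\phi_s(z_s)=\bar\xi-(z_s-z)$, which tends to $\bar\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:spread}]
For measurable $E\subset D$ let $p_E$ solve (\ref{e:darcy}) with right-hand side $f\chi_E$. The maximum principle gives $0\le p_E\le p$, and the Cauchy--Schwarz inequality gives
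\begin{equation}\label{e:var}
\cE(E):=\int_Efp_E\,dx=\sup\Bigl\{\frac{(\int_Ef\varphi\,dx)^2}{\int_D\kappa|\nabla\varphi|^2dx}:\ \varphi\in V,\ \varphi\ge0,\ \varphi\ne0\Bigr\}.
\end{equation}
Using $p_E\le p$, and taking $\varphi=p$ in (\ref{e:var}), we find respectively
\begin{equation}\label{e:super}
\sum_k\cE(E_k)\le\cE(D)\quad\text{for disjoint }E_k,\qquad
\Bigl(\int_Efp\,dx\Bigr)^2\le\cE(E)\,\cE(D).
\end{equation}

Let $S_t$ be the flow in Hypothesis \ref{h:geo}(c), and put $t_0=h\min(1,\rho_*/2)/\Lambda$. The vector field vanishes outside $D$, so its length is at most $\Lambda$. For $0\le t\le t_0$, the map $S_t$ is thus a bijection of $D$ which moves points by at most $\min(h,\rho_*/2)$, and both it and its inverse have Lipschitz constant at most $e^{\Lambda t}\le e$. It preserves each $D_i$, so $e^{-1}\kappa\le\kappa\circ S_t\le e\kappa$ almost everywhere. Replacing $\varphi$ by $\varphi\circ S_t^{-1}$ in (\ref{e:var}), we conclude that
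\[
\cE(S_tE)\ge c_1\cE(E),\qquad0\le t\le t_0,
\]
where $c_1>0$ depends only on $f_+/f_-$.

Fix an integer $N\ge4/c_1$, and let $E=B(x^*,\rho)$ with $\rho=t_0/(2N)$. Up to time $t_0$ the points of $E$ remain in $B(x^*,\rho_*)$, where their first coordinate increases at unit speed. So the sets $S_{2k\rho}E$, $k=1,\dots,N$, are disjoint. By (\ref{e:super}), $\cE(E)\le\frac14\cE(D)$, and then $\int_Efp\,dx\le\frac12\int_Dfp\,dx$. Therefore
\[
\int_D|x-x^*|^2p\,dx\ge\frac{\rho^2}{f_+}\int_{D\setminus E}fp\,dx\ge\frac{\rho^2f_-}{2f_+}\int_Dp\,dx .
\]
Since $\rho$ is a fixed multiple of $h$, the lemma follows.
\end{proof}

\end{document}
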